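\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\begin{document}

\keywords{Just infinite groups, locally finite groups, confined subgroups, $C^*$-algebras}
\subjclass{46L05, 20F50, 16S34}

\title[Just infinite group algebras]{On just infinite group algebras of locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that every hereditarily just infinite periodic locally soluble group has just infinite group algebra over every field, and just infinite $C^*$-algebra. The corresponding statement for residually finite, locally finite groups is false. For an arbitrary infinite locally finite group $G$ we show that $C^*(G)$ is just infinite if and only if all confined subgroups of $G$ have finite index.
\end{abstract}
\maketitle

\section{Introduction}

A group is called just infinite if it is infinite and its nontrivial normal subgroups have finite index. It is hereditarily just infinite if all its subgroups of finite index are just infinite; here residual finiteness is not part of the definition. Likewise, an infinite dimensional algebra is just infinite if its nonzero ideals (closed ideals, in the case of a $C^*$-algebra) have finite codimension.

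Grigorchuk, Musat and R\o rdam \cite{gmr} asked whether the full $C^*$-algebra $C^*(G)$ of a residually finite group can be just infinite, and showed that this never happens for branch groups. The first examples, direct limits of iterated wreath products of finite simple groups, are due to Belyaev, Grigorchuk and Shumyatsky \cite{bgs}. Grigorchuk and Shumyatsky \cite{gs} then attached a hereditarily just infinite periodic locally soluble group $G$ to each sequence of primes with distinct consecutive terms. They proved that $K[G]$ is just infinite if every tail of the sequence repeats some prime other than the characteristic of $K$, and deduced a corresponding result for $C^*(G)$. In both papers the argument depends on wreath products built into the group.

We show that neither the condition on the primes nor the particular construction is needed. \emph{If $G$ is any periodic locally soluble group and $K$ is any field, then $K[G]$ is just infinite if and only if $G$ is hereditarily just infinite, and the same holds for $C^*(G)$} (Theorems \ref{soluble} and \ref{cstar}). This covers all the groups of \cite{gs}, as well as the locally soluble groups arising from Wilson's work \cite{wi}. The conclusion extends to residually finite, locally finite groups which do not involve every finite group. The last restriction cannot be dropped: Theorem \ref{example} provides a hereditarily just infinite, residually finite, locally finite group none of whose group algebras is just infinite.

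It is therefore natural to look for the exact condition. Following Hartley and Zalesskii \cite{hz}, call a subgroup of $G$ confined if there is a finite set of nontrivial elements meeting all its conjugates. We prove that \emph{for an infinite locally finite group $G$, the algebra $C^*(G)$ is just infinite precisely when every confined subgroup of $G$ has finite index} (Theorems \ref{criterion} and \ref{cstar}). The idea that confined subgroups should account for ideals belongs to Zalesskii, who conjectured this for simple locally finite groups; see \cite{hz,lp}. Our interest lies in residually finite groups, although the proof does not assume residual finiteness. Confined subgroups also appear in Kennedy's criterion for $C^*$-simplicity \cite{ke}. The device of passing from finite sections to a finitary linear group by an ultraproduct is taken from the work of Hall \cite{ha2} and Passman \cite{pa2}. Several results that we quote depend on the classification of finite simple groups.

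\section{Results}

Groups act on the right, and $[x,y]=x^{-1}x^y$. A group involves $P$ if $P$ is a quotient of one of its subgroups. Let $F$ be a finite subset of $G\setminus\{1\}$. A subgroup $S$ is \emph{$F$-confined} if $S\cap F^g\neq\emptyset$ for all $g\in G$, that is, if each coset $Sg$ is fixed by an element of $F$.

Three standard facts will be used repeatedly. A group is not a finite union of cosets of subgroups of infinite index (B.~H.~Neumann). The algebra $K[G]$ is prime if $G$ has no nontrivial finite normal subgroup (Connell; for both facts see \cite[Section 4.2]{pa1}). The outer automorphism group of a finite simple group has derived length at most $3$.

\emph{Up to and including Lemma \ref{annih}, $G$ is a locally finite hereditarily just infinite group.} Note that its subgroups of finite index have the same properties. The argument for part (b) below comes from \cite{bgs}.

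\begin{lemma}\label{basic} Let $N$ be a subgroup of finite index in $G$.
\begin{itemize}
\item[(a)] A nontrivial subgroup normalized by $N$ has finite index. In particular, centralizers of nontrivial elements have infinite index, and $K[N]$ is prime.
\item[(b)] $G$ has only finitely many subgroups of each finite index.
\item[(c)] The finite subgroups of $N$ are not all soluble of bounded Fitting height.
\item[(d)] If $N$ is linear, then $G$ is not residually finite.
\end{itemize}
\end{lemma}
\begin{proof} (a) The normalizer of the subgroup is just infinite.

(b) Fix distinct elements $g_0,\dots,g_n$. A normal subgroup of index at most $n$ contains the normal closure of some $g_ig_j^{-1}\neq1$, and these closures have finite index. So there are finitely many such normal subgroups, and (b) follows by taking cores.

(c) Choose a counterexample $N$ with the least possible bound. The union of the nilpotent residuals of the finite subgroups of $N$ is normal in $N$ and admits a smaller bound, so it is trivial. Thus $N$ is locally nilpotent. By (a) we have $N=XN'$ with $X$ finite, and $X$ maps onto every finite quotient of $N$. Hence $N$ has a least nontrivial normal subgroup. In a locally nilpotent group such a subgroup is central, contrary to (a).

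(d) We may assume that the Zariski closure of $N$ is connected. By (c) it has a simple quotient $A$ of adjoint type. The image of $N$ in $A$ is dense, hence infinite, so $N$ embeds in $A$. By Larsen and Pink \cite[Theorem 0.5]{lpi}, $A$ has a finite dimensional representation such that any finite subgroup with the same invariant subspaces as $A$ has simple derived group. In this representation all sufficiently large finite subgroups of $N$ have the same linear span as $A$. Therefore $N'$ is an infinite simple group.
\end{proof}

The second part of the next lemma is a known fact on prime group algebras. We include the short proof.

\begin{lemma}\label{down} Let $N$ be a normal subgroup of finite index in $G$.
\begin{itemize}
\item[(a)] For each finite $F\subseteq G\setminus\{1\}$ there are finite sets $Y\subseteq N$ and $F_1\subseteq N\setminus\{1\}$ such that every subgroup meeting all the sets $F^y$, $y\in Y$, meets $F_1$.
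\item[(b)] If $I$ is a nonzero ideal of $K[G]$, then $I\cap K[N]\neq0$.
\end{itemize}
\end{lemma}
\begin{proof} (a) Let $n=|F|$. By Neumann's lemma we can choose successively $y_0,\dots,y_n\in N$ so that, for each $x\in F$, the elements $x^{y_i}$ are distinct. A subgroup meeting all $F^{y_i}$ contains one of the elements $(x^{y_i})^{-1}x^{y_j}$, where $x\in F$ and $i<j$. These form the set $F_1$.

(b) Choose $0\neq\alpha\in I$ whose support meets as few cosets of $N$ as possible. We may assume that its component $\beta$ in $K[N]$ is nonzero. Suppose there is another component $\gamma t$, with $0\neq\gamma\in K[N]$ and $t\notin N$. For $y\in N$ the element $\gamma y\alpha-\alpha t^{-1}y\gamma t$ of $I$ involves no new cosets and has no component in $Nt$. So it is zero, whence $\gamma y\beta=\beta t^{-1}y\gamma t$. Now an equation $wyw'=y$ with $w\neq1$ holds on at most one coset of $C_G(w)$. By Neumann's lemma there is $y\in N$ for which the group elements arising in the expansion of $\gamma y\beta$ differ from each other and from those arising in $\beta t^{-1}y\gamma t$. This is a contradiction.
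\end{proof}

The subgroups of $G$ form a closed subspace of the compact space $\{0,1\}^G$. As $G$ need not be countable, we use nets. We pass to universal subnets without comment. Thus every net of subgroups converges, and every statement about the index is either eventually true or eventually false.

\begin{lemma}\label{select} Let $(H_i)$ be a net of finite subgroups of $G$, and $N$ a subgroup of finite index each element of which eventually lies in $H_i$. Let $\mathcal S_i$ be a set of subgroups of $H_i$ closed under conjugation in $H_i$. Then one of the following holds.
\begin{enumerate}
\item Along a subnet there are $S_i\in\mathcal S_i$ converging to a subgroup of infinite index.
\item There is a subgroup of finite index in $N$ each element of which eventually lies in all members of $\mathcal S_i$.
\end{enumerate}
\end{lemma}
\begin{proof} The set $Z=\bigcap_i\overline{\bigcup_{j\geq i}\mathcal S_j}$ of limits along subnets is compact and $N$-invariant. Suppose (1) fails. Then $Z$ consists of subgroups of finite index and is countable by Lemma \ref{basic}(b). By Lemma \ref{basic}(a), an $N$-invariant subset of $Z$ is infinite exactly when each $x\neq1$ is omitted by one of its members. By compactness, this property passes to the intersection of a chain of closed subsets. So if $Z$ were infinite, it would contain a minimal infinite closed invariant subset. This subset, being countable and compact, has an isolated point. Removing the finite orbit of that point contradicts minimality. Hence $Z$ is finite, and by compactness $N\cap\bigcap_{S\in Z}S$ satisfies (2).
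\end{proof}

We say that $G$ is \emph{approximated} by a net of finite groups $P_i$ if there are finite subgroups $H_i\leq G$, epimorphisms $\varphi_i:H_i\to P_i$ and a subgroup $N$ of finite index such that each nontrivial element of $N$ eventually lies in $H_i\setminus\ker\varphi_i$. Then $|P_i|\to\infty$. The letters $H_i,\varphi_i,N$ keep this meaning whenever an approximation is given, and $H_i$ acts wherever $P_i$ does. We are free to shrink $N$, and we take it normal in $G$.

A linear group on $V$ is finitary if $\dim[V,x]<\infty$ for all its elements $x$. We say that $G$ is of \emph{finitary type} if it has a simple normal subgroup of finite index which is either an infinite alternating group or a finitary classical group (symplectic, special unitary, orthogonal or special transvection) over a \emph{finite} field. We need the following known results.
\begin{itemize}
\item[(F1)] A locally finite, irreducible and primitive finitary linear group of infinite dimension has simple derived group (Belyaev, Phillips; see \cite{be,ph}).
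\item[(F2)] An infinite simple locally finite finitary linear group is an alternating group, a finitary classical group over a locally finite field, or a group of Lie type over an infinite locally finite field (see \cite{ha2}). If it is finitary in characteristic $0$, it is alternating \cite{ha1}.
\end{itemize}

\begin{lemma}\label{finitary} Let $G$ be approximated by groups $P_i\leq GL(V_i)$, where the $V_i$ are finite vector spaces over fields which are all equal or all prime. If $\dim[V_i,x]$ is bounded for some $1\neq x\in N$, then $G$ is of finitary type. The same holds for $P_i\leq PGL(V_i)$ over a fixed finite field, if the bound holds for suitable representatives of $\varphi_i(x)$.
\end{lemma}
\begin{proof} The elements of $N$ admitting such a bound form a nontrivial normal subgroup $M$ of $N$, which therefore has finite index. In the projective case $\dim V_i\to\infty$, so the representatives in question are eventually unique and respect products. Thus $M$ acts faithfully and finitarily on the ultraproduct $V$ of the $V_i$, whose field is finite or of characteristic $0$.

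Take a maximal chain of submodules of $V$. Each element of $M$ is nontrivial on only finitely many factors. The elements trivial on all factors form a locally nilpotent normal subgroup, which is trivial by Lemma \ref{basic}. If $M$ induced a finite group on every factor, its conjugacy classes would be finite. Hence some factor is faithful, and we may assume $V$ irreducible. It has infinite dimension, because $M$ is infinite and a periodic linear group in characteristic $0$ is virtually abelian (Schur).

We claim that $M'$ is simple. By (F1) we may assume $V$ imprimitive. Then $M$ permutes an infinite set of blocks transitively, finitarily and, being just infinite, faithfully. A normal subgroup $M_0\neq1$ has only infinite orbits. So for $a,b\in M$ Neumann's lemma gives $g\in M_0$ such that $a$ and $b^g$ have disjoint supports. Hence $M'\leq M_0$. Thus the just infinite group $M'$ has no proper subgroup of finite index, and the claim follows. Being the least subgroup of finite index, $M'$ is normal in $G$.

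Now apply (F2). In characteristic $0$ we are done. If the field of $V$ is finite, then for fixed $a\in M$ the commutators $[a,g]$, $g\in M$, have bounded order, since $\dim[V,[a,g]]\leq2\dim[V,a]$. On the other hand, a classical group or group of Lie type over an infinite locally finite field contains $SL_2$, $PSL_2$ or a Suzuki group over such a field. There a Weyl element inverts a torus of infinite exponent. So these groups do not occur.
\end{proof}

\begin{lemma}\label{lie} Let $G$ be approximated by simple groups $T_i=L_i/Z(L_i)$ of Lie type, with $L_i$ quasisimple. Let $1\neq x\in N$, and let $x_i\in L_i$ be a preimage of $\varphi_i(x)$. Suppose that $|\chi_i(x_i)|/\chi_i(1)$ is bounded away from $0$ for some nontrivial irreducible complex characters $\chi_i$ of $L_i$. Then $G$ is of finitary type.
\end{lemma}
\begin{proof} Let $T_i$ be defined over $\mathbb F_{q}$. By Gluck \cite{gl}, the ratio is at most $c/\sqrt q$ for an absolute constant $c$. So we may assume that $q$ is fixed and the $T_i$ are classical of growing rank. Let $s_i$ be the codimension of the largest eigenspace of a representative of $\varphi_i(x)$ on the natural module, over the algebraic closure. By Larsen, Shalev and Tiep \cite[Theorem 1.2.1]{lst}, the ratio is less than $q^{-\sqrt{s_i}/481}$. Hence $s_i$ is bounded. The corresponding eigenvalue is eventually unique, so it lies in the field of the natural module. Now Lemma \ref{finitary} applies.
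\end{proof}

The next two lemmas prepare the study of confined subgroups.

\begin{lemma}\label{fpr} Let a finite permutation group $P$ have a transitive normal subgroup $M$ which is a direct product of nonabelian simple groups $T_j$. If $x\in P$ fixes a proportion at least $\delta>0$ of the points, then the number of factors $T_j$ moved by $x$ is bounded in terms of $\delta$.
\end{lemma}
\begin{proof} Choose $k,m$ with $4^{-k}+1/k<\delta^2$ and $2^m>(k^2)!$. Suppose $x$ moves at least $3km$ factors. Then there is a set $J$ of $km$ factors with $J\cap J^x=\emptyset$; let $B$ be their product. Let $\tau$ be the permutation character divided by its degree, and $\alpha=|B|^{-1}\sum_{b\in B}x^b$. The Cauchy--Schwarz inequality gives
$$\delta^2\leq\tau(\alpha)^2\leq\tau(\alpha^*\alpha)=|B|^{-1}\sum_{b\in B}\tau((b^{-1})^xb).$$
On $M$ the function $\tau$ is a convex combination of the functions $\theta/\theta(1)$, where $\theta=\bigotimes\theta_j$ is irreducible. By orthogonality, the average of $\theta((b^{-1})^xb)/\theta(1)$ over $B$ is $0$ or $\prod_{j\in J}\theta_j(1)^{-2}$.

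Write $B=B_1\times\dots\times B_k$, each $B_l$ being a product of $m$ factors. Normal subgroups of $B_l$ are normal in the transitive group $M$, so $B_l$ is faithful on each of its orbits. These therefore have length greater than $k^2$, and the $\theta$ trivial on $B_l$ have total weight less than $1/k^2$. If $\theta$ is nontrivial on every $B_l$, the above average is at most $4^{-k}$. Hence $\delta^2\leq1/k+4^{-k}$, a contradiction.
\end{proof}

\begin{lemma}\label{primitive} Suppose $G$ has a confined subgroup of infinite index. Then $G$ is approximated by primitive permutation groups $P_i$ in such a way that every subgroup of finite index in $N$ contains an element $x\neq1$ whose proportion of fixed points is bounded away from $0$.
\end{lemma}
\begin{proof} It suffices to find an approximation by primitive groups and a finite set $F_1\subseteq N\setminus\{1\}$ such that eventually each point is fixed by an element of $F_1$. Indeed, Lemma \ref{down}(a) then moves $F_1$ into any smaller normal subgroup of finite index.

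Let $S$ be $F$-confined of infinite index, and let $\mathcal C$ be the set of $F$-confined subgroups of finite index. We first show that $\mathcal C$ has no infinite chain $S_1>S_2>\cdots$. Otherwise $G$ acts on the inverse limit of the coset spaces of the $S_m$, and this space is the union of the closed sets $\mathrm{Fix}(x)$, $x\in F$. One of them has an interior point. So for some $n$ a conjugate of some $x\in F$ fixes all cosets of $S_m$ in $S_n$, for all $m\geq n$. The intersection of the cores of the $S_m$ in $S_n$ is then a nontrivial normal subgroup of infinite index in $S_n$, which is impossible.

Suppose $\mathcal C$ is infinite. It is closed under taking overgroups, so by K\"onig's lemma some $A\in\mathcal C$ has infinitely many maximal subgroups $B_1,B_2,\ldots\in\mathcal C$. A nontrivial element of $A$ lies in only finitely many of their cores in $A$. Take as indices the pairs $(j,H)$, ordered componentwise, where $H\leq A$ is finite and induces on the cosets of $B_j$ in $A$ the same group as $A$. Let $N$ be the core of $A$ in $G$, and obtain $F_1$ from Lemma \ref{down}(a). This is the required approximation.

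Suppose $\mathcal C$ is finite. Choose $x\neq1$ lying in all its members, and put $N=\langle x^G\rangle$. For all sufficiently large finite subgroups $H$ we have $\langle x^H\rangle\not\leq S$. In an unrefinable chain from $S\cap H$ to $H$ take consecutive terms $B_H<A_H$ such that only the second contains $\langle x^H\rangle$. After conjugating in $H$ we have $x\notin B_H$. Since $B_H$ meets $F^h$ for every $h\in H$, the limit $B$ of the $B_H$ is $F$-confined. As $x\notin B$, it has infinite index. Every element of $N$ eventually lies in $A_H$. So the limit of the cores of $B_H$ in $A_H$ is a subgroup of $B$ normalized by $N$, and is therefore trivial. Thus the primitive actions of $A_H$ on the cosets of $B_H$ approximate $G$. Again Lemma \ref{down}(a) supplies $F_1$.
\end{proof}

\begin{theorem}\label{confined} Let $G$ be a locally finite hereditarily just infinite group with a confined subgroup of infinite index. Then either $G$ is of finitary type, or $G$ is approximated by alternating groups so that the number of points moved by each $1\neq x\in N$ tends to infinity. In particular, $G$ involves every finite group.
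\end{theorem}
\begin{proof} Assume that $G$ is not of finitary type, and take $P_i$ as in Lemma \ref{primitive}. Suppose $P_i$ has an abelian minimal normal subgroup $V_i$. This is regular and self-centralizing. The elements of $N$ eventually mapping into $V_i$ form an abelian normal subgroup of $N$, which must be trivial. So the groups $P_i/V_i\leq GL(V_i)$ approximate $G$. An element $x$ fixing a proportion at least $\delta>0$ of the points satisfies $|V_i:C_{V_i}(x)|\leq1/\delta$. Lemma \ref{finitary} gives a contradiction.

Thus the socle $M_i$ of $P_i$ is a transitive product of nonabelian simple groups and has trivial centralizer. By Lemma \ref{fpr}, some $1\neq x\in N$ moves boundedly many factors. Applying Lemma \ref{finitary} to permutation modules over $\mathbb F_2$, we see that the actions on the factors cannot approximate $G$. So the elements of $N$ that eventually normalize all factors form a nontrivial normal subgroup of $N$. Its third derived group has finite index by Lemma \ref{basic}. Shrinking $N$, we may therefore assume that each element of $N$ eventually maps into $M_i$.

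Apply Lemma \ref{select} to the kernels of the projections of $\varphi_i^{-1}(M_i)$ onto the simple factors. Alternative (2) is impossible. So some of these kernels converge to a subgroup of infinite index, which is normalized by $N$ and hence trivial. The corresponding factors $T_i$ approximate $G$. If they are alternating, Lemma \ref{finitary} shows that no nontrivial element of $N$ has bounded support, as required.

Otherwise the $T_i$ are of Lie type. Let $\pi_i$ be the permutation character of $M_i$, and choose $1\neq x\in N$ and $\delta>0$ with $\pi_i(x)\geq\delta\pi_i(1)$ eventually. The constituents trivial on $T_i$ have total degree equal to the number of $T_i$-orbits. This is $o(\pi_i(1))$, since $T_i$ has no fixed points and $|T_i|\to\infty$. Hence some irreducible constituent $\theta$, nontrivial on $T_i$, satisfies $|\theta(x)|\geq\delta\theta(1)/2$. Its tensor factor on $T_i$ satisfies the same inequality, contrary to Lemma \ref{lie}.
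\end{proof}

\begin{lemma}\label{annih} Suppose that $G$ is of finitary type or has a confined subgroup of infinite index. Then $G$ has a confined subgroup $S$ of infinite index such that, for every field $K$, the permutation module on the cosets of $S$ has nonzero annihilator in $K[G]$.
\end{lemma}
\begin{proof} If the annihilator meets $K[X]$ nontrivially for a finite subgroup $X$, then $X$ has no regular orbit. So $S$ is automatically confined.

Let $G$ be of finitary type, with simple normal subgroup $M$ acting on its natural set or module $\Omega$. Let $Y\leq M$ be the alternating or classical group of a large finite subset or suitable subspace $\Omega_0$, acting trivially on a complement. We can arrange that $|Y|>|\Omega_0|^2$. Then a nonzero element of $K[Y]$ annihilates the permutation module on $\Omega_0$, and hence that on $\Omega$. Let $J\neq0$ be the annihilator of the latter in $K[M]$, and $S$ the stabilizer in $M$ of a point not fixed by $M$. Since $K[M]$ is prime, the finitely many $G$-conjugates of $J$ have nonzero intersection. This intersection annihilates all cosets of $S$ in $G$.

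In the remaining case let $S$ be $F$-confined of infinite index, and use the approximation by alternating groups from Theorem \ref{confined}. By Lemma \ref{down}(a) we may assume that $F\subseteq N$. Put $n=|F|$ and choose an odd prime $\ell>n^3$. For a suitable index $i$ we can find sets $\Delta_x$, $x\in F$, each consisting of $\ell$ points moved by $x$, with all $n\ell$ points in different $\langle F\rangle$-orbits. Let $c\in H_i$ act as an $\ell$-cycle on each $\Delta_x$ and fix the other points. Then $c^x$ fixes $\Delta_x$ pointwise. So for $1\leq d\leq n$ the element $[x,c^d]=(c^{-d})^xc^d$ induces an $\ell$-cycle on $\Delta_x$.

Each conjugate of $S$ meets $F,F^c,\dots,F^{c^n}$, and therefore contains one of the elements
$$y=[x,c^{v-u}]^{c^u},\qquad x\in F,\quad 0\leq u<v\leq n.$$
There are at most $n^3<\ell$ of these, each of order at least $\ell$. The right ideal $(y-1)K[H_i]$ has codimension at most $|H_i|/\ell$. Hence these right ideals have a common nonzero element, and it annihilates every coset of $S$.
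\end{proof}

To go from ideals to confined subgroups we need two ways of finding free modules. In the next two lemmas $K$ is algebraically closed of characteristic $p\geq0$, and $X$ is a finite group acting linearly on a finite dimensional space $V\neq0$ over $K$. Observe that if $X$ permutes the nonzero summands of a direct decomposition of $V$ and has a regular orbit on them, then $V$ contains the regular module $K[X]$.

\begin{lemma}\label{free1} Let $L\leq GL(V)$ be a finite quasisimple group with $[L,L^x]=1$ for all $1\neq x\in X$. Then $V$ contains $K[X]$.
\end{lemma}
\begin{proof} Choose a noncentral element $c\in L$ whose order is invertible in $K$. The group $A=\langle c^x\mid x\in X\rangle$ is $X$-invariant and diagonalizable. As a module for $\prod L^x$, the space $V$ has a composition factor $\bigotimes V_x$ with $V_x$ irreducible for $L^x$ and $V_1$ nontrivial. On each $V_x$ the element $c^x$ is trivial or nonscalar, and on $V_1$ it is nonscalar. Choose an eigenvalue $\varepsilon\neq1$ of $c$ on $V_1$ and, for each $x\neq1$, an eigenvalue of $c^x$ on $V_x$ other than $\varepsilon$. We obtain a weight $\lambda$ of $A$ on $V$ such that $\lambda(c^x)=\varepsilon$ only for $x=1$. Its $X$-orbit is regular.
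\end{proof}

\begin{lemma}\label{free2} Let $C\leq GL(V)$ be an $X$-invariant finite $q$-group, $q\neq p$, such that $Z(C)$ consists of scalars and $U=C/Z(C)$ is elementary abelian. If $\dim[U,x]>2|X|^2$ for all $1\neq x\in X$, then $V$ contains $K[X]$.
\end{lemma}
\begin{proof} Put $n=|X|$. Commutation defines a nondegenerate $X$-invariant alternating form on $U$ over $\mathbb F_q$. We construct an $X$-invariant abelian subgroup $B\geq Z(C)$ and a linear character $\lambda$ of $B$ moved by every $x\neq1$. Start with $B=Z(C)$ and its character on $V$, and treat the elements $x$ one at a time. Each step will increase $d=\dim B/Z(C)$ by at most $n$, so that $d\leq n^2-n$ before any step.

Consider the vectors $u\in U$ orthogonal to $B/Z(C)$ and to all $u^y$, $y\in X$. They are the solutions of homogeneous equations whose degrees sum to at most $d+2n$. By Warning's second theorem \cite[Theorem 6.11]{ln} there are at least $|U|q^{-d-2n}$ of them. At most $|U|q^{d-\dim[U,x]}$ vectors satisfy $[u,x]\in B/Z(C)$, and this number is smaller. Hence there is $b\in C$ such that $\langle B,b^y\mid y\in X\rangle$ is abelian and $[b,x]\notin B$. Replace $B$ by this group and extend $\lambda$ so that $\lambda([b,x])\neq1$. This completes the step.

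By nondegeneracy, $C$ permutes transitively the characters of $B$ extending the given character of $Z(C)$. So all of them, including $\lambda$, are weights on $V$. The $X$-orbit of $\lambda$ is regular.
\end{proof}

\begin{theorem}\label{criterion} Let $G$ be an infinite locally finite group and $K$ a field of characteristic $p\geq0$.
\begin{itemize}
\item[(a)] If $K[G]$ is just infinite, then all confined subgroups of $G$ have finite index.
\item[(b)] Suppose that all confined subgroups of $G$ have finite index. Then $G$ is hereditarily just infinite. If $p=0$, or if $G$ is not approximated by simple groups of Lie type, then $K[G]$ is just infinite.
\end{itemize}
\end{theorem}
\begin{proof} (a) Clearly $G$ is just infinite. In particular, a nontrivial finite subgroup has infinitely many conjugates. Suppose that $M\neq1$ has infinite index and is normalized by a normal subgroup $N$ of finite index. Then $M\cap N\neq1$ and $K[N]$ is prime. So the finitely many $G$-conjugates of the kernel of $K[N]\to K[N/(M\cap N)]$ have nonzero intersection $J$. The ideal $JK[G]$ has infinite codimension, a contradiction. Thus $G$ is hereditarily just infinite. The annihilator of a cyclic module of infinite dimension has infinite codimension, so (a) follows from Lemma \ref{annih}.

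(b) A nontrivial subgroup with finitely many conjugates is confined. Hence $G$ is hereditarily just infinite, and by Lemma \ref{annih} it is not of finitary type. Suppose that $I$ is a nonzero ideal of infinite codimension. Extending scalars, we assume $K$ algebraically closed. The normal subgroup $\{g\mid g-1\in I\}$ has infinite index and so is trivial.

For a finite subgroup $H$ let $V_H$ be the direct sum of the composition factors of the faithful $H$-module $K[H]/(I\cap K[H])$. Then $V_H$ is a faithful module for $\bar H=H/O_p(H)$, where $O_0(H)=1$. By Lemma \ref{down}(b), every subgroup of finite index has a finite subgroup $X$ with $I\cap K[X]\neq0$. For such $X$ and all $H\geq X$,
$$V_H\text{ does not contain the regular module }K[X].\eqno{(*)}$$

For each prime $q$ with $O_q(\bar H)\neq1$ fix a critical subgroup $C$ of $O_q(\bar H)$ \cite[Theorem 5.3.11]{go}. Thus $C$ is characteristic, $C/Z(C)$ is elementary abelian, and nontrivial $q'$-automorphisms of $O_q(\bar H)$ are nontrivial on $C$. We consider pairs of subgroups $R\trianglelefteq S\leq H$ of two kinds.
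\begin{itemize}
\item[(i)] $S$ is the stabilizer of a homogeneous component $W$ of $V_H$ for one of the groups $C$, and $R$ is the kernel of $S$ on $U=C_W/Z(C_W)$. Here $C_W$ is the image of $C$ in $GL(W)$; its center consists of scalars.
\item[(ii)] $S$ is the normalizer of a component $L$ of $\bar H$, that is, of a subnormal quasisimple subgroup, and $R$ is the kernel of $S$ on $L/Z(L)$.
\end{itemize}
Let $D$ be the intersection of $H$ with all these subgroups $R$. It centralizes every component. It also centralizes each $Z(C)$, and $[C,D]\leq Z(C)$ because $[C,D]$ is scalar on each $W$. So $D$ induces a $q$-group on each $O_q(\bar H)$. Since the generalized Fitting subgroup of $\bar H$ contains its centralizer, $D$ is soluble of Fitting height at most $3$.

By Lemmas \ref{basic}(c) and \ref{select}, along a subnet of the net of all finite subgroups there are pairs $R_H\trianglelefteq S_H$, all of one kind, whose limits $R_\infty\trianglelefteq S_\infty$ satisfy $|G:R_\infty|=\infty$. Take $X$ as in $(*)$. By Lemma \ref{free1} and the observation preceding it, $X$ has no regular orbit on the $H$-conjugates of $W$, respectively $L$. Hence $S_\infty$ is confined, and so has finite index. It follows that $R_\infty=1$.

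In case (i), the groups induced by $S_H$ on $U$ approximate $G$. Choose $X$ as in $(*)$ inside the core of $S_\infty$. By Lemma \ref{free2}, some $1\neq x\in X$ satisfies $\dim[U,x]\leq2|X|^2$. Lemma \ref{finitary} makes $G$ of finitary type, a contradiction.

In case (ii), let $N$ be the third derived group of the core of $S_\infty$. Each element of $N$ eventually lies in the preimage $H^*\leq H$ of $LC_{\bar H}(L)$. So the epimorphisms $H^*\to T=L/Z(L)$ approximate $G$. Choose $X\leq N$ as in $(*)$.

Suppose $T=\mathrm{Alt}(\Omega)$. By Lemma \ref{select}, suitable point stabilizers in $H^*$ converge to a subgroup $B$ of infinite index. Take a finite subgroup $Y$ with $X\leq Y\leq N$ and $|Y:X|\geq5$. Since $B$ is not confined, there is $g\in G$ with $B\cap Y^{tg}=1$ for all $t$ in a transversal of $N$. One of the elements $tg$ lies in $N$, and hence eventually in $H^*$. Thus eventually $Y$ has a regular orbit on $\Omega$, and $X$ has five of them. Let $\Delta$ contain one point from each, and let $L_0$ be the derived group of the preimage of $\mathrm{Alt}(\Delta)$ in $L$. The groups $L_0^x$, $x\in X$, are quasisimple and commute pairwise modulo $Z(L)$. By the three subgroup lemma they commute. Now Lemma \ref{free1} contradicts $(*)$.

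Therefore $T$ is of Lie type, and so $p=0$. Let $\psi$ be the character of an irreducible $H^*$-submodule of $V_H$ on which $L$ is nontrivial. We may regard it as a complex character. As $I\cap K[X]\neq0$, the restriction of $\psi$ to $X$ is orthogonal to some irreducible character. This gives $\psi(1)\leq\sum_{1\neq x\in X}|\psi(x)|$. So $|\psi(x)|\geq\psi(1)/|X|$ for some $x\neq1$. Since $\psi$ is a product of irreducible characters of $L$ and $C_H(L)$, Lemma \ref{lie} shows that $G$ is of finitary type. This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{soluble} Let $G$ be a periodic locally soluble group and $K$ any field. Then $K[G]$ is just infinite if and only if $G$ is hereditarily just infinite. The same holds for every locally finite group $G$ that does not involve all finite groups, provided that $G$ is residually finite or $K$ has characteristic $0$.
\end{theorem}
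\begin{proof} A periodic locally soluble group is locally finite and involves no nonabelian finite simple group. In all cases necessity follows from Theorem \ref{criterion}. Let $G$ be hereditarily just infinite. By Theorem \ref{confined} its confined subgroups have finite index. So Theorem \ref{criterion}(b) applies, unless $K$ has positive characteristic and $G$ is approximated by simple groups of Lie type. In that event $G$ is not locally soluble. Moreover these simple groups have bounded rank, since $G$ does not involve all finite groups. Then $N$ embeds in an ultraproduct of linear groups of bounded degree and is linear. By Lemma \ref{basic}(d), $G$ is not residually finite either.
\end{proof}

The proviso in the second assertion is needed. For the simple group $G=SL_2(\overline{\mathbb F}_2)$, the natural map $\mathbb F_2[G]\to M_2(\overline{\mathbb F}_2)$ has infinite image and is not injective on $\mathbb F_2[SL_2(4)]$. We now show that the hypothesis on the finite groups involved is needed as well.

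\begin{theorem}\label{example} There is a countable, locally finite, residually finite, hereditarily just infinite group $G$ such that $K[G]$ is not just infinite for any field $K$.
\end{theorem}
\begin{proof} Let $\Omega_1=\{1,\dots,6\}$, and let $\Omega_{m+1}$ be the disjoint union of copies of $\Omega_1,\dots,\Omega_m$. Put $A_m=\mathrm{Alt}(\Omega_m)$ and $G_m=A_1\times\dots\times A_m$. The natural action gives an embedding $\rho_m:G_m\to A_{m+1}$. Embed $G_m$ in $G_{m+1}=G_m\times A_{m+1}$ by $g\mapsto(g,\rho_m(g))$, and let $G$ be the direct limit. The coordinate projections define epimorphisms $\pi_m:G\to A_m$ separating the elements of $G$. So $G$ is residually finite.

View $A_k$ as the last direct factor of $G_k\leq G$. Since $G_k=G_{k-1}A_k$, a subgroup containing almost all $A_k$ has finite index. If $1\neq g\in G_m$ and $k>m$, then $\pi_k(g)\neq1$, and so $[A_k,g]=A_k$. Hence a nontrivial subgroup normalized by almost all $A_k$ contains almost all $A_k$. Apply this first to the core of a subgroup $N$ of finite index, and then to a nontrivial normal subgroup of $N$. It follows that $G$ is hereditarily just infinite.

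Let $a=(1\,2\,3)$ and $b=(4\,5\,6)$ in $G_1$. By induction, $\pi_m(a)$ and $\pi_m(b)$ have disjoint supports for every $m$. So the nonzero element $(a-1)(b-1)$ annihilates the permutation modules on all $\Omega_m$. These modules are cyclic and have unbounded dimension. Therefore the ideal generated by $(a-1)(b-1)$ has infinite codimension.
\end{proof}

It remains to pass to $C^*$-algebras. For locally finite groups this step is standard; compare \cite[Section 6]{gmr}.

\begin{theorem}\label{cstar} Let $G$ be an infinite locally finite group. Then $C^*(G)$ is just infinite if and only if every confined subgroup of $G$ has finite index. If $G$ is locally soluble, or more generally does not involve all finite groups, this happens if and only if $G$ is hereditarily just infinite. For the group of Theorem \ref{example}, $C^*(G)$ is not just infinite.
\end{theorem}
\begin{proof} The algebra $\mathbb C[G]$ is a directed union of finite dimensional $C^*$-algebras. So each of its ideals $I$ is self-adjoint and $\mathbb C[G]/I$ carries exactly one $C^*$-norm. It follows that $I\mapsto\bar I$ is a bijection from the ideals of $\mathbb C[G]$ onto the closed ideals of $C^*(G)$, and that $\mathbb C[G]/I$ embeds densely in $C^*(G)/\bar I$. Thus $C^*(G)$ is just infinite exactly when $\mathbb C[G]$ is. Now apply Theorems \ref{criterion}, \ref{soluble} and \ref{example}.
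\end{proof}

\end{document}
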